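\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\title{\bf The critical coupling of a cold Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
At large $N$, a two-dimensional gas of $N$-component fermions with a short-range attraction has been predicted to form a uniform self-bound liquid at the density where its running coupling reaches $4\pi$. We find the large $N$ ground state energy without assuming uniformity, and we prove that the critical coupling is instead $g_c=2K<4\pi$, where $K$ is the sharp Lieb--Thirring constant. The greatest binding energy per particle, among states with any number of particles, is $\exp(8\pi N/g_c+o(N))$ times the two-body binding energy. We also obtain the equation of state above the critical density, show that it is the uniform one at weak coupling, and prove that the zero-range gas is stable for every $N$. The estimates are uniform in the ultraviolet cutoff.
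\end{abstract}

\section{Introduction}

A slowly running coupling leaves a field theory almost scale invariant over many decades of energy. If the coupling passes through a critical value on the way, the dynamics can single out the scale where this happens and break the approximate symmetry spontaneously. Large $N$ models \cite{BMB} are among the few places where this can be examined at strong coupling. The analysis usually expands about a translation invariant saddle point, which leaves open whether that saddle point is the ground state.

Semenoff and Zhou proposed a non-relativistic example \cite{SZ}, reviewed in \cite{Sem}. It is a planar gas of $N$ species of fermions with a contact attraction. They found the pressure $P=N\rho^2(4\pi-g)/2$ at density $\rho$ per species, and a critical coupling $4\pi+O(1/N)$. At that coupling a uniform liquid with a weakly damped dilaton binds itself. Its density is $\rho\sim e^{2N}\epsilon_B$ and its energy per particle is $-\pi\rho/N$, where $\epsilon_B$ is the two-body binding energy.

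Two special cases are now understood rigorously. For two species, Goto \cite{Goto} used spin-reflection positivity to bound the energy below linearly in the particle number. With one fermion of each species, the ground state is that of $N$ bosons. Rajeev \cite{Raj} and Hammer and Son \cite{HS} predicted that its energy is $-\epsilon_B\exp(8\pi N/a_*+o(N))$, where $a_*\approx11.70$ is the mass of the Townes soliton. Frank and Seiringer \cite{FS} proved this, using \cite{JV}; see also \cite{LiWang}. Since $8\pi/a_*>2$, this droplet already lies below the uniform liquid. It does not determine the energy of the gas, because the bosonic lower bound for $n$ fermions is exponential in $n$. To our knowledge, even the finiteness of the energy per particle was open for three or more species.

In the following we treat arbitrarily many particles. We determine the exponential rate at which the binding energy per particle grows with $N$, and the equation of state in the large $N$ limit. The results are stated in section 3 and derived from the many-body Hamiltonian in section 4.

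\section{The Model}

The field theory of \cite{SZ,Sem} has the pair potential $-(g/N)\delta(x)$, which needs a cutoff. We take $n$ particles in the plane, of which $n_\alpha$ belong to species $\alpha\in\{1,\dots,N\}$. The wave function is antisymmetric within each species. Writing $\alpha(i)$ for the species of particle $i$, we set
\begin{equation}\label{H}
H=-\sum_{i=1}^n\Delta_i-\sum_{i<j,\ \alpha(i)\ne\alpha(j)}v(x_i-x_j).
\end{equation}
Pairs of the same species are left out because they do not feel a contact interaction.

The function $v\ge0$ is bounded, radial, non-increasing and zero for $r=|x|>R$. We assume that $v\not\equiv0$ and that the regular radial solution of $-2\Delta f=vf$ has no node in $r\le R$. It can then be normalized so that $f=\ln(a/r)$ for $r\ge R$, which defines the scattering length $a>R$. We put
\begin{equation}\label{run}
g(\ell)=\frac{4\pi N}{\ln(a/\ell)}\quad(R\le\ell<a),\qquad \epsilon_B=\frac{8e^{-2\gamma_E}}{a^2},
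\end{equation}
with $\gamma_E$ Euler's constant. As a function of the energy $\ell^{-2}$, the coupling $g$ has the beta function $-g^2/8\pi N$ of \cite{Sem}, and $g(R)$ is its value at the cutoff.

If $R\to0$ with $a$ and the profile of $v$ fixed, $H$ converges in the norm resolvent sense to the point-interaction Hamiltonian with two-body binding energy $\epsilon_B$ \cite{DFT,GH}. Bounds on the ground state energy that are uniform in $R$ therefore hold at zero range too.

We shall need three properties of the inward-pointing vector field $U=\nabla f/f$. The equation for $f$ shows that $-rf'$ increases from $0$ to $1$. Hence, with $L=\ln(a/\ell)$ and $r\le\ell$,
\begin{equation}\label{U}
|U|\le\frac1{Lr},\qquad \dv U+|U|^2=-\frac v2,\qquad
\int_{r<\ell}\Big(\frac v2+|U|^2\Big)=\frac{2\pi}L=:\lambda .
\end{equation}
The last identity is the divergence theorem applied to the second.

The chemical potential at which the vacuum gives way to matter is
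\[
\mu_{\rm crit}=\inf_{n_1,\dots,n_N}\frac{\inf\operatorname{spec}H}{n}.
\]
We also confine the particles to a square $\Omega$ with Dirichlet conditions. Let $e(\rho)$ be the limit of the ground state energy per area as $|\Omega|\to\infty$ with every $n_\alpha/|\Omega|\to\rho$. For a stable interaction of finite range, this limit exists and is convex \cite{Rue}; stability is part of Theorem 1. The chemical potential is $\mu=e'(\rho)/N$ and the pressure is $P=\rho e'(\rho)-e(\rho)$, with either one-sided derivative. The letter $C$ denotes absolute constants.

\section{Infinite $N$}

At infinite $N$, each species will be described by a one-body density matrix $0\le\gamma\le1$, with density $\rho_\gamma$ and Hartree energy
\[
\cE_g(\gamma)=T(\gamma)-\frac g2\int\rho_\gamma^2,\qquad T(\gamma)=\Tr(-\Delta\gamma).
\]
This functional is non-negative exactly when $g\le g_c$, where
\begin{equation}\label{LT}
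g_c=2K,\qquad K=\inf_{0\le\gamma\le1}\frac{T(\gamma)}{\int\rho_\gamma^2}.
\end{equation}
The number $K$ is the sharp constant in the two-dimensional Lieb--Thirring inequality \cite{LT,FGL}.

A uniform Fermi sea has $T/\int\rho_\gamma^2=2\pi$, which is the origin of the value $4\pi$ in \cite{SZ}. A single Gaussian orbital also gives $2\pi$. It does not solve the Euler--Lagrange equation, so the best single orbital gives a strictly smaller value, namely $a_*/2$ \cite{Wei}.

In the other direction, Read and Schulz \cite{RS} proved the one-dimensional bound on the sum of eigenvalues with constant $4/(3\sqrt3\pi)$, including for operator-valued potentials. The lifting argument of \cite{LW} multiplies this by $3/16$ to bound the two-dimensional constant, which is $1/4K$ by duality. Altogether,
\begin{equation}\label{num}
2\sqrt3\,\pi\le g_c\le a_*<4\pi,\qquad 2.148\approx\frac{8\pi}{a_*}\le\frac{8\pi}{g_c}\le\frac4{\sqrt3}\approx2.309 .
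\end{equation}

From now on we fix $g_0<g_c$ and assume that $g(R)\le g_0$. Apart from this, $v$ may depend on $N$ in any way, and all estimates are uniform in $v$. In the zero-range limit $g_0$ can be taken arbitrarily small.

\medskip\noindent{\bf Theorem 1.} {\it If $N$ is large enough, depending only on $g_0$, then for all particle numbers
\begin{equation}\label{stab}
H\ge-\,n\,\epsilon_B\exp\Big(\frac{8\pi N}{g_c}+CN^{5/7}\Big).
\end{equation}
The leading term in the exponent is exact:
\[
\lim_{N\to\infty}\frac1N\ln\frac{|\mu_{\rm crit}|}{\epsilon_B}=\frac{8\pi}{g_c}.
\]}

Species may be left empty in (\ref{stab}). It follows that the zero-range gas has a finite energy per particle for every $N$, large or small.

For the equation of state, define the scale invariant quantity
\begin{equation}\label{c}
c(g)=\inf\frac{|\Omega|\,\cE_g(\gamma)}{(\Tr\gamma)^2}.
\end{equation}
The infimum runs over squares $\Omega$ and non-zero density matrices with Dirichlet conditions on $\Omega$.

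\medskip\noindent{\bf Theorem 2.} {\it Let the density $\rho>0$ depend on $N$, and let $N\to\infty$.

(a) If $N^{-1}\ln(\rho/\epsilon_B)\to8\pi/g$ with $g_0<g<g_c$, then
\[
\frac{e(\rho)}{N\rho^2}\to c(g),\qquad \frac P{N\rho^2}\to c(g),\qquad \frac\mu\rho\to2c(g).
\]

(b) If $\limsup N^{-1}\ln(\rho/\epsilon_B)<8\pi/g_c$, then
\[
\frac{e(\rho)}{N\rho}=-\,\epsilon_B\exp\Big(\frac{8\pi N}{g_c}+o(N)\Big).
\]}

\noindent{\bf Proposition 3.} {\it For $0\le g\le g_c$, the function $c$ is concave and
\begin{equation}\label{cb}
\tfrac12(g_c-g)\le c(g)\le\tfrac12(4\pi-g).
\end{equation}
There is a $g_1\in(0,g_c]$ such that the upper bound is an equality exactly when $g\le g_1$.}

\medskip
Thus the pressure found in \cite{SZ,Sem} is correct for $g<g_1$, but the energy changes sign at the density $\epsilon_B\exp(8\pi N/g_c+o(N))$. The proposed liquid, with $\rho\sim e^{2N}\epsilon_B$, falls under case (b). At its density the ground state is more tightly bound by a factor of at least $e^{0.147N}$ for large $N$.

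\medskip\noindent{\it Proof of Proposition 3.} An infimum of affine functions is concave. By the Schwarz inequality, $\int\rho_\gamma^2\ge(\Tr\gamma)^2/|\Omega|$. Together with (\ref{LT}) this gives the lower bound. It also gives the upper bound when we fill the lowest $k$ Dirichlet levels, for which $T=(2\pi+o(1))k^2/|\Omega|$ as $k\to\infty$.

For the last claim we use the positive density inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. Let $\Pi_\mu=1(-\Delta\le\mu)$. In two dimensions the inequality says that, for an absolute $K'>0$,
\[
\Tr(-\Delta-\mu)(\Gamma-\Pi_\mu)\ge K'\int\Big(\rho_\Gamma-\frac\mu{4\pi}\Big)^2
\]
whenever $0\le\Gamma\le1$ and $\Gamma-\Pi_\mu$ is trace class with finite kinetic energy.

Given $\gamma$ on $\Omega$, put $\bar\rho=\Tr\gamma/|\Omega|$ and $\mu=4\pi\bar\rho$. Fill a large square with $M^2$ translates of $\gamma$. Let $\Gamma$ be their sum plus $\chi\Pi_\mu\chi$, where $\chi$ vanishes on the large square and rises smoothly to $1$ within unit distance of it. Then
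\[
\Tr(-\Delta-\mu)(\chi\Pi_\mu\chi-\Pi_\mu)=\frac{\mu^2}{8\pi}\int(1-\chi^2)+\bar\rho\int|\nabla\chi|^2=2\pi\bar\rho^2M^2|\Omega|+O(M).
\]
Dividing the inequality by $M^2$ and letting $M\to\infty$ gives
\[
T(\gamma)-2\pi\bar\rho^2|\Omega|\ge K'\Big(\int\rho_\gamma^2-\bar\rho^2|\Omega|\Big).
\]
Hence the upper bound in (\ref{cb}) is attained for $g\le2K'$. The set where it is attained is an interval by concavity, and it is closed because $c$ is upper semicontinuous. $\square$

\section{Finite $N$ and the running coupling}

The lower bounds in both theorems come from the following inequality. It replaces the many-body problem by Hartree theory, with the coupling evaluated at a length $\ell$ of our choice. We state it for smooth, compactly supported wave functions that vanish near all coincidences $x_i=x_j$. These are dense in the form domain, since the coincidence set has codimension two.

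\medskip\noindent{\bf Proposition 4.} {\it There are absolute constants $N_0$ and $C_0$ with the following property. Let $N\ge N_0$, $\eta=C_0N^{-2/7}$, $R\le\ell<a$ and $g(\ell)\le4\pi$. For each normalized $\Psi$ as above, there are random density matrices $0\le\gamma_\alpha\le1$ such that
\begin{equation}\label{master}
\langle\Psi,H\Psi\rangle\ge\sum_{\alpha=1}^N\E\Big[(1-\eta)T(\gamma_\alpha)-\frac{g(\ell)}2\int\rho_{\gamma_\alpha}^2\Big]-\frac{\eta n}{\ell^2}.
\end{equation}
If the particles are confined to a square $\Omega$ of side at least $\ell$, then so is $\gamma_\alpha$, and
\begin{equation}\label{trace}
\Tr\gamma_\alpha\ge n_\alpha-\eta\big(|\Omega|\,T(\gamma_\alpha)\big)^{1/2}.
\end{equation}}

The difficulty is that the particles can cluster at any length below $\ell$, with different lengths in different places. We first make a weak measurement which selects a mesh with at most about $m$ particles in each cell. Its cost is small if $m^3\gg N$. If also $m\ll N$, the only important effect below the mesh size is two-body scattering, which we treat exactly. Above the mesh size, each species moves in the field of the others. We choose
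\[
m=N^{3/7},\qquad\delta=N^{-2/7}.
\]
Since $g(\ell)\le4\pi$ means $L\ge N$, each of $m/L$, $1/m$, $N/m^3$ and $(m/N)^{1/2}$ is at most $\delta$.

Several ingredients have well-known precedents. Trading a singular potential for a soft one is Dyson's idea \cite{Dys}, and freezing one group of particles is L\'evy-Leblond's \cite{LL}. Local exclusion goes back to \cite{DL}. It was combined with subdivision into squares in \cite{LS} and with singular weights in \cite{FS12}. Vector fields were used for many-particle Hardy inequalities in \cite{HOLT}.

We use three standard facts about the Hardy--Littlewood maximal function $\M$ \cite{Stein,Haj}. It is bounded on $L^p$ for $p>1$. If $\omega\ge0$ is radial and non-increasing, then $\omega*|u|\le(\int\omega)\M u$. For $u\in W^{1,p}$ and $x,y$ outside a null set,
\begin{equation}\label{haj}
|u(x)-u(y)|\le C|x-y|\big(\M|\nabla u|(x)+\M|\nabla u|(y)\big).
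\end{equation}

\paragraph{The mesh.}
Call a square dyadic if it belongs to a fixed grid of side $\ell$, or is obtained from a grid square by repeated halving. Write $s_Q$ for the side of $Q$, and $kQ$ for the closed concentric square of side $ks_Q$. Define
\[
\phi_Q(x)=\Big(1-\frac{\operatorname{dist}_\infty(x,3Q)}{s_Q}\Big)_+^2,\qquad
\nu_Q=\sum_i\phi_Q(x_i),\qquad
\vartheta_Q=\frac\pi2\min\Big\{1,\Big(\frac{\nu_Q}m-1\Big)_+\Big\}.
\]
Then $1_{3Q}\le\phi_Q\le1_{5Q}$ and $|\nabla\phi_Q|^2\le4\phi_Q/|Q|$. The gradient with respect to all coordinates therefore obeys
\begin{equation}\label{grad}
|\nabla\vartheta_Q|^2\le\frac C{m|Q|}\,1(\nu_Q>m).
\end{equation}

Given the positions, examine every grid square. Split an examined square with probability $\sin^2\vartheta_Q$, independently of the others, and if it is split examine its four children. The probability that the set of split squares is $\cS$ equals $J_\cS^2$, where
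\[
J_\cS=\prod_{Q\in\cS}\sin\vartheta_Q\prod_{Q\ {\rm examined},\ Q\notin\cS}\cos\vartheta_Q .
\]
These functions are Lipschitz and symmetric in the particles. Only finitely many $\cS$ occur on the support of $\Psi$, and $\sum_\cS J_\cS^2=1$ there. Applying the identity $|\nabla(u\cos\vartheta)|^2+|\nabla(u\sin\vartheta)|^2=|\nabla u|^2+|u|^2|\nabla\vartheta|^2$ at each examination gives the localization formula
\begin{equation}\label{IMS}
\langle\Psi,H\Psi\rangle=\sum_\cS\langle J_\cS\Psi,(H-\mathcal L_\cS)J_\cS\Psi\rangle,\qquad
\mathcal L_\cS=\sum_{Q\ {\rm examined}}|\nabla\vartheta_Q|^2 .
\end{equation}

It suffices to bound each term and then average with the weights $\|J_\cS\Psi\|^2$. We therefore fix $\cS$, rename the normalized $J_\cS\Psi$ as $\Psi$, and write $\E$ for the expectation in $|\Psi|^2$. Wherever $\Psi\ne0$, the square $5Q$ holds more than $m$ particles if $Q\in\cS$. The square $3Q$ holds fewer than $2m$ if $Q$ is examined and not split.

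We refine the mesh so that neighbours have similar sizes. Call a dyadic square $Q'$ {\it divided} if $3Q'$ contains some $Q\in\cS$ with $s_Q\le s_{Q'}$. Members of $\cS$ are divided, and so are parents of divided squares. The maximal undivided squares tile the plane, and we call them {\it cells}. They depend only on $\cS$. Let $s(x)$ be the side of the cell containing $x$. The cells have two properties.

\begin{itemize}
\item[(i)] For each cell $Q$, the square $3Q$ holds at most $2m$ particles. This is because $Q$ lies in an examined square that was not split.
\item[(ii)] The sides of touching cells differ by a factor of at most 2. Otherwise the smaller cell would have a divided ancestor $Q''$ touching the larger cell $Q'$, with $s_{Q''}=s_{Q'}/2$. Then $3Q''\subset3Q'$, so $Q'$ would be divided. As a consequence, $|x-y|<s(y)/2$ implies that the cells of $x$ and $y$ touch or coincide.
\end{itemize}

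Let $n_Q$ be the number of particles in the cell $Q$, let $s_j=s(x_j)$, and put
\[
\sigma=\sum_{\rm cells}\frac{n_Q}{|Q|}1_Q,\qquad I=\int\sigma^2,\qquad A=\sum_j\frac1{s_j^2}.
\]
If $Q\in\cS$, a dyadic square of side at least $4s_Q$ that meets $5Q$ is divided. The cells meeting $5Q$ thus lie in $9Q$. So $\int_{9Q}\sigma\ge m$, and $\M\sigma\ge m/(C|Q|)$ on $Q$. Summing a geometric series at each point, we find
\[
\sum_{Q\in\cS}\frac1{|Q|}=\int\sum_{Q\in\cS}\frac{1_Q}{|Q|^2}\le\frac C{m^2}\int(\M\sigma)^2\le\frac{CI}{m^2}.
\]
Each $Q\in\cS$ causes at most nine squares of each side $s\ge s_Q$ to be divided. The same bound therefore holds for the sum of $1/|Q|$ over cells of side less than $\ell$. Also, at most $25n/m$ grid squares have $\nu_Q>m$. With (i) and (\ref{grad}) we conclude that
\begin{equation}\label{AL}
A\le\frac{CI}m+\frac n{\ell^2},\qquad \mathcal L_\cS\le\frac{CI}{m^3}+\frac{Cn}{m^2\ell^2}.
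\end{equation}

\paragraph{Renormalization.}
Fix a smooth non-increasing function $\theta$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Write
\[
\theta_s(x)=\theta(|x|/s),\quad r_{ij}=|x_i-x_j|,\quad \theta_{ij}=\theta(r_{ij}/s_j),\quad B(j)=\{i\ne j:r_{ij}\le s_j\}.
\]
By (i), $B(j)$ has at most $2m$ elements. By (ii), $\theta_{ij}\ne0$ implies both $i\in B(j)$ and $j\in B(i)$. For each species define
\[
X_\alpha(x)=\sum_{j:\,\alpha(j)\ne\alpha}(\theta_{s_j}U)(x-x_j)=\nabla\ln F_\alpha(x),
\]
with $F_\alpha=1$ at infinity. Since $U$ points inward, $F_\alpha\ge1$. Note that $F_\alpha$ depends only on the positions of the other species. Set
\[
X_i=X_{\alpha(i)}(x_i),\qquad D=\sum_i\|(\nabla_i-X_i)\Psi\|^2 .
\]
Integration by parts gives $\sum_i\|\nabla_i\Psi\|^2=D-\E\sum_i(\dv_iX_i+|X_i|^2)$. By (\ref{U}) and $\theta^2\le\theta$,
\[
\dv(\theta_sU)+\theta_s^2|U|^2+\frac v2\le w_s:=\nabla\theta_s\cdot U+(1-\theta_s)\frac v2 .
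\]
The cross terms in $|X_i|^2$ are bounded by the first part of (\ref{U}). We obtain
\begin{equation}\label{dyson}
\langle\Psi,H\Psi\rangle\ge D-\E\sum_iV_{\alpha(i)}(x_i)-\frac{\E S}{L^2},
\end{equation}
where
\[
V_\alpha(x)=\sum_{j:\,\alpha(j)\ne\alpha}w_{s_j}(x-x_j),\qquad
S=\sum_j\sum_{i\in B(j)}\frac1{r_{ij}}\Big(\frac m{s_j}+\sum_{k\in B(j)\setminus\{i\}}\frac1{r_{jk}}\Big).
\]
The positive terms containing $m/s_j$ have been added to $S$ for use in the next step.

\paragraph{The three-body term.}
We claim that
\begin{equation}\label{hardy}
\E S\le Cm^2(D+\E A).
\end{equation}
Consider the vector fields
\[
Y_i=\sum_{j\ne i}\theta_{ij}\,y_{ij}\,\frac{x_i-x_j}{r_{ij}},\qquad
y_{ij}=\frac m{s_j}+\sum_{k\in B(j)\setminus\{i\}}\frac1{r_{ij}+r_{jk}} .
\]
For $i\in B(j)$ we have $y_{ij}\le3m/r_{ij}$, and the sum of $y_{ij}/r_{ij}$ over all such pairs is at most $S$. Neither $s_j$ nor $B(j)\setminus\{i\}$ depends on $x_i$. A derivative of $\theta_{ij}$ contributes at most $Cm/s_j^2$ in absolute value. Hence
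\[
\sum_i\dv_iY_i\ge\sum_{i\ne j}\theta_{ij}\Big(\frac m{s_jr_{ij}}+\sum_{k\in B(j)\setminus\{i\}}\frac{r_{jk}}{r_{ij}(r_{ij}+r_{jk})^2}\Big)-Cm^2A .
\]
At the cost of a factor 2, the triple sum in $S$ can be restricted to $r_{ij}\le r_{jk}$. For those triples, $r_{jk}/(r_{ij}+r_{jk})^2\ge1/(4r_{jk})$. After this restriction, the terms of $S$ with $r_{ij}>s_j/4$ add up to at most $Cm^2A$, and all others have $\theta_{ij}=1$. Therefore
\begin{equation}\label{Sdiv}
S\le8\sum_i\dv_iY_i+Cm^2A .
\end{equation}
At most $2m$ terms occur in each $Y_i$, so
\[
\sum_i|Y_i|^2\le6m^2S,\qquad
\sum_i|X_i||Y_i|\le\frac1L\sum_i\sum_{j,k\ne i}\frac{\theta_{ik}\theta_{ij}\,y_{ij}}{r_{ik}}\le\frac{1+3m}L\,S .
\]
In the last step, the terms with $k=j$ give at most $S$ and the others at most $3mS$. Integrating by parts and writing $\nabla_i=(\nabla_i-X_i)+X_i$,
\[
\E\sum_i\dv_iY_i=-2\operatorname{Re}\sum_i\langle\nabla_i\Psi,Y_i\Psi\rangle\le Cm\,(D\,\E S)^{1/2}+\frac{Cm}L\,\E S .
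\]
Now $\E S$ is finite, because $\Psi$ vanishes near coincidences, and $m/L$ is small. Inserting this bound in (\ref{Sdiv}) proves (\ref{hardy}).

\paragraph{One species at a time.}
Freeze all species except $\alpha$. The normalized wave function of the remaining particles is antisymmetric, so its one-body density matrix satisfies $0\le\Gamma_\alpha\le1$. We define
\[
\gamma_\alpha=F_\alpha^{-1}\Gamma_\alpha F_\alpha^{-1},\qquad \rho_\alpha=\rho_{\gamma_\alpha},\qquad t_\alpha=T(\gamma_\alpha).
\]
Because $F_\alpha\ge1$, the Pauli constraint $0\le\gamma_\alpha\le1$ survives the removal of the short-distance correlations. This is what preserves the sharp constant $K$. The conditional density of species $\alpha$ is $F_\alpha^2\rho_\alpha$.

Since $|(\nabla-X_\alpha)u|=F_\alpha|\nabla(u/F_\alpha)|\ge|\nabla(u/F_\alpha)|$, we have
\begin{equation}\label{W}
\sum_\alpha\E t_\alpha\le D,\qquad W:=\sum_\alpha\E\|\rho_\alpha\|_2^2\le D/K .
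\end{equation}
The Hoffmann-Ostenhof inequality $\|\nabla\sqrt{\rho_\alpha}\|_2^2\le t_\alpha$ \cite{HO}, H\"older's inequality and (\ref{LT}) give
\begin{equation}\label{gradrho}
\|\nabla\rho_\alpha\|_{4/3}\le2\|\rho_\alpha\|_2^{1/2}t_\alpha^{1/2}\le Ct_\alpha^{3/4}.
\end{equation}

The factor $F_\alpha$ is close to $1$ on average over each cell $Q$. Indeed, (\ref{U}) and (ii) show that on $Q$
\[
\ln F_\alpha\le\frac{2m}LG,\qquad G(x)=\frac1{2m}\sum_{j:\ \alpha(j)\ne\alpha,\ x_j\in3Q}\ln_+\frac{s_Q}{|x-x_j|}.
\]
The sum has at most $2m$ terms, so Jensen's inequality gives $\int_Qe^G\le C|Q|$. For $8m/L\le1$, convexity gives $F_\alpha^2-1\le(8m/L)e^{G/2}$. Thus $\int_Q(F_\alpha^2-1)^2\le C\delta^2|Q|$. For any $h\ge0$ that is constant on cells, it follows that
\begin{equation}\label{F}
\int h\,(F_\alpha^2-1)\rho_\alpha\le C\delta\,\|h\|_2\|\rho_\alpha\|_2 .
\end{equation}
Take for $h$ the indicator of the cells meeting $\Omega$, whose area is at most $9|\Omega|$. The left side is then $n_\alpha-\Tr\gamma_\alpha$, which proves (\ref{trace}).

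We also need to control double occupancy. Let $u=F_\alpha\varphi$, and let $\bar\varphi$ be the mean of $\varphi$ on the cell $Q$. The Poincar\'e--Sobolev inequality yields
\[
\int_Q|u-\bar\varphi F_\alpha|^2\le\|F_\alpha^2\|_{L^2(Q)}\|\varphi-\bar\varphi\|_{L^4(Q)}^2\le C|Q|\int_Q|(\nabla-X_\alpha)u|^2 .
\]
The left side is at least $\langle u,(1_Q-p_Q)u\rangle$, where $p_Q$ projects onto $F_\alpha1_Q$. Let $n_{Q,\alpha}$ count the particles of species $\alpha$ in $Q$. The sum of $1_Q-p_Q$ over the particles of that species is non-negative and commutes with $n_{Q,\alpha}$. It is at least $n_{Q,\alpha}-1$ by the Pauli principle. Therefore
\begin{equation}\label{excl}
\E\sum_\alpha\sum_{\rm cells}\frac{(n_{Q,\alpha}-1)_+}{|Q|}\le CD .
\end{equation}

\paragraph{Counting pairs.}
Let $\sigma_\alpha\le\sigma$ be defined like $\sigma$, with species $\alpha$ left out. Then
\[
I=\sum_i\sigma_{\alpha(i)}(x_i)+\sum_\alpha\sum_{\rm cells}\frac{n_{Q,\alpha}^2}{|Q|}.
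\]
The first sum has expectation $\sum_\alpha\E\int\sigma_\alpha F_\alpha^2\rho_\alpha$, which we estimate by (\ref{F}) and the Schwarz inequality. In the second we use $n_{Q,\alpha}^2\le n_{Q,\alpha}+2m(n_{Q,\alpha}-1)_+$ and (\ref{excl}). The result is
\[
\E I\le(1+C\delta)(NW\,\E I)^{1/2}+\E A+CmD .
\]
Put $Z=D+n/\ell^2$. Bound the square root by $(NW+\E I)/2$, and use (\ref{AL}) and (\ref{W}). For small $\delta$ this gives
\begin{equation}\label{I}
\E I\le NW+C\delta NZ\le CNZ .
\end{equation}

\paragraph{The potential energy.}
The soft potential $w_s\ge0$ vanishes for $|x|<s/4$. Both $w_s$ and $|w_s-v/2|$ are bounded by
\[
\omega_s=C\lambda s^{-2}\,1(|x|<s/2)+v/2,
\]
which is radial and non-increasing, with integral at most $C\lambda$. In particular,
\begin{equation}\label{shift}
w_s(x+z)\le\omega_s(x/9)\qquad\text{for }|z|\le2s .
\end{equation}

First we show that $V_\alpha(x)\le C\lambda\,\M\sigma_\alpha(x')$ whenever $x$ and $x'$ lie in the same cell. The terms $\nabla\theta_{s_j}\cdot U$ come only from that cell and the cells touching it. Each is at most $C\lambda/s(x)^2$, so their sum obeys the bound. A term $(1-\theta_{s_j})v$ is present only if $|x-x_j|\ge s_j/4$, and then $s(x)\le8|x-x_j|$ by (ii). So $|x'-y'|\le18|x-x_j|$ for all $y'$ in the cell of $x_j$. These terms add up to at most
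\[
\int v\big((x'-y')/18\big)\,\sigma_\alpha(y')\,dy'\le C\lambda\,\M\sigma_\alpha(x').
\]
We can now apply (\ref{F}) with $h$ equal to the supremum of $V_\alpha$ on each cell:
\begin{equation}\label{V1}
\int V_\alpha(F_\alpha^2-1)\rho_\alpha\le C\delta\lambda\,\|\sigma_\alpha\|_2\|\rho_\alpha\|_2 .
\end{equation}

Next we compare $w_s$ with a kernel that does not depend on $s$. Let $\tilde w$ be $v/2$ plus a point mass $\lambda-\int v/2$ at the origin. By (\ref{U}) it is a positive measure of mass $\lambda$. Put $q=\M|\nabla\rho_\alpha|$. For $y$ and almost every $y'$ in one cell of side $s$, we claim that
\begin{equation}\label{move}
(w_s*\rho_\alpha)(y)\le(\tilde w*\rho_\alpha)(y')+C\lambda s\,\M q(y').
\end{equation}
By (\ref{haj}), replacing $y$ by $y'$ on the left costs at most $Cs[(w_s*q)(y)+(w_s*q)(y')]$. This is at most $C\lambda s\,\M q(y')$ by (\ref{shift}). The difference $w_s-v/2$ is supported in $|x|\le s/2$, and by (\ref{U}) its integral is
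\[
\int\theta_s|U|^2\le\lambda-\int\frac v2 .
\]
By (\ref{haj}) again, replacing this difference by a point mass with the same integral costs at most $C\lambda s(q+\M q)(y')$. Since $q\le\M q$, this proves (\ref{move}).

Set $y=x_j$ in (\ref{move}), average over $y'$, and sum over $j$ with $\alpha(j)\ne\alpha$. Property (i) gives $s\,\sigma_\alpha\le(2m\sigma_\alpha)^{1/2}$. The inequalities of Young and H\"older, with (\ref{gradrho}), then give
\begin{equation}\label{V2}
\int V_\alpha\rho_\alpha\le\lambda\|\sigma_\alpha\|_2\|\rho_\alpha\|_2+C\lambda\, m^{1/2}\|\sigma_\alpha\|_2^{1/2}\,t_\alpha^{3/4}.
\end{equation}
We add (\ref{V1}) and (\ref{V2}), sum over species and take expectations. Using (\ref{I}) and $\lambda N=g(\ell)/2\le2\pi$,
\begin{align*}
\E\sum_iV_{\alpha(i)}(x_i)&\le(1+C\delta)\lambda\,(NW\,\E I)^{1/2}+C\lambda\, m^{1/2}(N\,\E I)^{1/4}D^{3/4}\\
&\le\frac{g(\ell)}2W+C\delta Z .
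\end{align*}
By (\ref{AL}), (\ref{hardy}) and (\ref{I}), both $\E\mathcal L_\cS$ and $L^{-2}\E S$ are at most $C\delta Z$. So (\ref{dyson}) becomes
\[
\langle\Psi,(H-\mathcal L_\cS)\Psi\rangle\ge(1-C\delta)D-\frac{g(\ell)}2W-\frac{C\delta n}{\ell^2}.
\]
In view of (\ref{W}) and (\ref{IMS}), Proposition 4 is proved. $\square$

\paragraph{Lower bounds.}
For Theorem 1, choose $\ell$ so that $g(\ell)=(1-\eta)g_c$. For large $N$ this exceeds $g_0$, so $\ell\ge R$. Every bracket in (\ref{master}) is non-negative by (\ref{LT}), and
\[
\ell^{-2}=a^{-2}\exp\frac{8\pi N}{(1-\eta)g_c}.
\]
This proves (\ref{stab}), and with it the lower bound in Theorem 2(b).

For Theorem 2(a), choose $\ell=\rho^{-1/2}$ and put $g'=g(\ell)/(1-8\eta)$, so that $g'\to g$. Each bracket in (\ref{master}) equals $(1-8\eta)\cE_{g'}(\gamma_\alpha)+7\eta t_\alpha$. From (\ref{trace}),
\[
\frac{(\Tr\gamma_\alpha)^2}{|\Omega|}\ge\frac{n_\alpha^2}{(1+\eta)|\Omega|}-\eta t_\alpha .
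\]
Since $0\le c(g')\le2\pi<7$, the definition (\ref{c}) gives
\[
\frac{e(\rho)}{N\rho^2}\ge\frac{1-8\eta}{1+\eta}\,c(g')-\eta .
\]
The concave function $c$ is continuous at $g$, so the right side tends to $c(g)$.

\paragraph{Upper bounds.}
Let $\Pi$ project onto $k$ smooth orthonormal functions with compact support in the open unit square. Suppose that $g(\ell)\to g$, with $g_0<g<\infty$. We construct a state with $k$ particles of each species, in a square of side $\ell$, whose energy is at most
\begin{equation}\label{trial}
N\ell^{-2}\big(\cE_g(\Pi)+o(1)\big).
\end{equation}
Implied constants in this construction may depend on $\Pi$ and $g$.

Use units with $\ell=1$, and put $b=N^{-3}$. By (\ref{run}), $R$ is exponentially small in $N$, so $R\le b$ for large $N$. Let $\Phi$ be the product of $N$ copies of the Slater determinant of $\Pi$. Put
\[
\zeta=\Big(\frac f{f(b)}-1\Big)1(r<b),\qquad J=1+\sum\zeta(x_i-x_j),
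\]
where sums run over the interacting pairs. Then $0\le\zeta\le\ln_+(b/r)$ and $|\nabla\zeta|\le1/r$. Integration by parts gives
\[
\langle J\Phi,HJ\Phi\rangle=\operatorname{Re}\langle J^2\Phi,-\Delta\Phi\rangle+\int|\Phi|^2\Big(|\nabla J|^2-J^2\sum v(x_i-x_j)\Big).
\]
The measures $|\Phi|^2$ and $|\Phi||\Delta_i\Phi|$ are products over species, and their two- and three-particle marginals are bounded uniformly in $N$. There are $O(N^2)$ pairs, so by the Schwarz inequality $J^2-1$ has integral $O(N^4b^2)$ against each of these measures. Hence $\|J\Phi\|^2=1+O(N^{-2})$, and the first term is $NT(\Pi)+O(1/N)$.

The cross terms in $|\nabla J|^2$ contribute $O(N^3b^2)$. Since $J\ge1+\zeta(x_i-x_j)$ for each pair, what remains is at most
\[
\frac{N(N-1)}2\iint\rho_\Pi(x)\,u(x-y)\,\rho_\Pi(y)\,dx\,dy,\qquad u=2|\nabla\zeta|^2-v(1+\zeta)^2 .
\]
The equation for $f$ gives $-\int u=\int v(1+\zeta)=4\pi/f(b)=g(b)/N$. With the bounds on $\zeta$, this also gives $\int|x||u|=O(b)$. As $\rho_\Pi$ is smooth and $g(b)\to g$, the last display equals $-N(g/2+o(1))\int\rho_\Pi^2$. This proves (\ref{trial}).

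In (\ref{LT}) and (\ref{c}) it is enough, by approximation and scaling, to consider $\gamma$ of finite rank with smooth eigenfunctions compactly supported in the open unit square. Such a $\gamma$ is a convex combination $\sum p_\Pi\Pi$ of projections onto sets of its eigenfunctions. Since $\cE_g$ is concave,
\[
\sum p_\Pi\,\cE_g(\Pi)\le\cE_g(\gamma).
\]

If $g>g_c$, it follows that some $\Pi$ has $\cE_g(\Pi)<0$. Take $\ell^{-2}=a^{-2}e^{8\pi N/g}$. By (\ref{trial}), the energy per particle is at most a fixed negative multiple of $\ell^{-2}$. Letting $g$ decrease to $g_c$ after $N\to\infty$ completes the proof of Theorem 1.

Now tile the plane with squares of side $\ell$. Trial states in different tiles do not interact, since $R/\ell\to0$. In Theorem 2(b) we have $\rho\ell^2\to0$ if $g$ is close enough to $g_c$. Filling a fraction $\rho\ell^2/k$ of the tiles then gives the required upper bound.

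For Theorem 2(a), take $\gamma$ nearly optimal in (\ref{c}) and set $\ell^2=\Tr\gamma/\rho$. Fill a fraction $p_\Pi$ of the tiles with the state built from $\Pi$. The density per species is $\rho$, and
\[
e(\rho)\le N\rho^2\Big(\frac{\cE_g(\gamma)}{(\Tr\gamma)^2}+o(1)\Big).
\]
Hence $e(\rho)/N\rho^2\to c(g)$. For fixed $\tau>0$, the density $\tau\rho$ satisfies the same hypothesis. The convex functions $\tau\mapsto e(\tau\rho)/N\rho^2$ therefore converge to $c(g)\tau^2$, and their one-sided derivatives converge as well. This gives the limits of $\mu$ and $P$, and completes the proof of Theorem 2. $\square$

\section{Epilogue}

The mechanism proposed in \cite{SZ,Sem} survives. For a whole band of couplings at the cutoff, the renormalization group flow carries the gas to a critical coupling, and this fixes a scale exponentially far from both the cutoff and $\epsilon_B$. The critical coupling is $g_c$, however, and it is reached before $4\pi$. The uniform state has no linear instability in the density channel below $4\pi$ \cite{Sem}, which explains why an expansion about it does not see $g_c$. The uniform liquid and its dilaton may still exist as a metastable phase.

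The numerical value of $K$ is an open problem. Lieb and Thirring's conjecture amounts here to $g_c=a_*$. In two dimensions it has been proved for small eigenvalue moments \cite{FI}, but not for the first moment, which is the one needed here. Our theorems do not rely on it. If it holds, cutting off the Townes profile in a square of side $d$ gives $c(g)\le Cd^2(g_c-g+e^{-d/2})$. The pressure coefficient would then vanish as $g\to g_c$, and $g_1$ would be strictly less than $g_c$. The small pressure near criticality would belong to a non-uniform solution of the Hartree problem.

With at most one particle of each species, $\Tr\gamma_\alpha\le1$ in Proposition 4. Then $T(\gamma_\alpha)\ge\|\nabla\sqrt{\rho_\alpha}\|_2^2\ge(a_*/2)\int\rho_\alpha^2$, so (\ref{stab}) holds with $a_*$ in place of $g_c$. This is a different proof of the lower bound of \cite{FS}, with the explicit error $CN^{5/7}$ in the exponent.

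We have not evaluated the absolute constants, so the asymptotic formulas make no quantitative prediction for $N\le10$. The order of the transition at $\mu_{\rm crit}$ and the spectrum of collective modes near $g_c$ also remain to be determined.

\end{document}
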